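\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sh}{\mathcal{P}_{k,\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\LARGE Sharp Bounds and Breakdown for Tyler Shape Depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Paindaveine and Van Bever proved that Tyler shape depth is Fisher consistent under ellipticity and computed it in dimension two. They conjectured that, in every dimension $k$, it depends on the standardized shape matrix through its determinant only. We show that this fails for every $k\geq3$, and that the right statement is an inequality: the depth is at least an explicit function of the determinant, with equality exactly when the $k-1$ smallest eigenvalues coincide. We also determine both the depth and its distance to the maximal depth up to absolute constants, for all shapes and all dimensions. For a specified center, these results give the breakdown point of the deepest shape, which is about $0.24$ in high dimensions, and the exact maximum bias of its largest eigenvalue. Under a small contamination $\eps$, the maximum bias in operator or Frobenius norm has exact order $\min(k\eps,\eps^{1/2})$. Finally, we obtain a non-asymptotic error bound that implies root-$n$ consistency.
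\end{abstract}

\hrule

\section{Introduction}

The halfspace depth of Tukey (1975) scores a point of $\R^k$ by the smallest probability of a closed halfspace containing it. At an elliptical distribution, it is an explicit function of the Mahalanobis distance to the center. Much of what is known about the bias of the Tukey median rests on this fact (Donoho \& Gasko, 1992; Chen \& Tyler, 2002).

This paper deals with the analogous questions for shape matrices, that is, for elements of the set $\Sh$ of $k\times k$ symmetric positive definite matrices with trace $k\geq2$. Building on Tyler (1987), Paindaveine \& Van Bever (2019), henceforth PVB, introduced a depth on $\Sh$ that uses only the directions of the observations from the center. They proved that, under ellipticity, the true shape is the unique deepest one, and that the sample deepest shape is strongly consistent. Neither result is quantitative. For $k=2$, they expressed the elliptical depth as a function of a determinant, and they conjectured that such an expression exists for all $k$. They also asked whether the deepest shape has a high breakdown point. To our knowledge, both questions have remained open.

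We answer both, and we give the Fisher consistency theorem a sharp quantitative form. In $\S$\,3, we show that the conjectured identity holds as an inequality, identify its equality cases, and give two-sided estimates whose constants do not depend on $k$. In $\S$\,4, we derive the breakdown point and the maximum bias, and in $\S$\,5 a finite-sample bound. Proofs are in the Appendix.

Several earlier works are close to ours. The value of the maximal depth comes from Paindaveine \& Van Bever (2017). Differentiating a weighted sum of chi-square variables in its weights, and then exploiting unimodality, is the method of Bock et al.\ (1987) and Sz\'ekely \& Bakirov (2003) for nonnegative weights. Here it is applied to weights of both signs, after exponential tilting. Halfspace depth has been compared with the Cram\'er transform for log-concave laws by Brazitikos \& Chasapis (2024) and Pafis (2026). Theorem~\ref{T2}(i) is a comparison of that kind for a law that is not log-concave. For the halfspace depth of scatter matrices, which is a different concept, Chen et al.\ (2018) obtained rates under contamination, and Adrover \& Ruiz (2025) obtained the maximum bias and the breakdown point $1/3$.

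Throughout, $\lambda_1(A)\geq\cdots\geq\lambda_k(A)$ are the eigenvalues of a symmetric matrix $A$, and $\|A\|$ and $\|A\|_F$ are its operator and Frobenius norms. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $x\asymp y$ means $cy\leq x\leq Cy$. Results of PVB are numbered as in the arXiv version.

\section{Shape depth}

Let $P=P^X$ be a probability measure over $\R^k$ and fix $\theta\in\R^k$. Put $U=V^{-1/2}(X-\theta)/\|V^{-1/2}(X-\theta)\|$, with $U=0$ if $X=\theta$. The Tyler shape depth $D_\theta(V,P)$ of $V\in\Sh$ is the halfspace depth of the origin with respect to the law of $\mathrm{vec}(UU^T-I_k/k)$. For symmetric $A$, write $C_A=\{x\neq\theta:(x-\theta)^TA(x-\theta)\geq0\}$. Then
\begin{equation}\label{rep}
D_\theta(V,P)=\inf_{\tr(AV)=0}P(C_A)=\inf_{\tr(AV)\geq0}P(C_A).
\end{equation}
The first equality is Lemma~A.1 of PVB, and the second holds because $C_{A-tI_k}\subset C_A$ for $t\geq0$. If $\tr(AV)\geq0$ at a point of a segment, then this also holds at one of its endpoints, so depth is quasi-concave in $V$. We will also use that depth is affine invariant and upper semicontinuous, and that it has a maximizer when $P$ charges no hyperplane through $\theta$ (PVB, Theorems~3.6, 3.1 and~3.3).

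Now let $P$ be elliptical with location $\theta$ and shape $V_0$. This means that $X-\theta$ is distributed as $V_0^{1/2}$ times a spherically symmetric vector. Let $Z$ be $k$-variate standard normal, and put
\[
F(A)=\pr(Z^TAZ\geq0),\qquad \bar V=\frac{k\,V_0^{-1/2}VV_0^{-1/2}}{\tr(V_0^{-1}V)} .
\]
Since $C_A$ is a cone with vertex $\theta$, (\ref{rep}) gives
\begin{equation}\label{h}
D_\theta(V,P)=[1-P(\{\theta\})]\,h(\bar V),\qquad h(V)=\inf_{\tr(AV)\geq0}F(A).
\end{equation}
The conjecture of PVB, stated after their Theorem~3.7, is that $h(V)$ is a function of $\det V$. With $Y_k$ a Beta variable with parameters $1/2$ and $(k-1)/2$, the maximal value of $h$ is
\[
h(I_k)=\alpha_k=\pr(Y_k\geq1/k).
\]
The proof of this identity in the arXiv version of Paindaveine \& Van Bever (2017) takes a positive combination of independent $\chi^2_1$ variables to be unimodal at zero, which fails with three or more terms. We therefore do not rely on it. Lemma~\ref{Lstab} gives an independent proof, with a remainder term.

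\section{Main properties}

We say that $V\in\Sh$ is spiked if $\lambda_2(V)=\cdots=\lambda_k(V)$. For $d\in(0,1]$, let $y_k(d)$ be the unique solution in $[1/k,1)$ of
\[
ky\,\{k(1-y)/(k-1)\}^{k-1}=d,
\]
so that the spiked shapes with determinant $d$ have largest eigenvalue $ky_k(d)$. The function $g_k(d)=\pr\{Y_k\geq y_k(d)\}$ is strictly increasing. Our main result is the following.

\begin{theorem}\label{T1}
For any $k\geq2$ and any $V\in\Sh$,
\[
g_k(\det V)\;\leq\;h(V)\;\leq\;\pr\{Y_k\geq\lambda_1(V)/k\}.
\]
Each inequality is an equality if and only if $V$ is spiked. In particular, $h$ is a function of the determinant if and only if $k=2$.
\end{theorem}

For $k=2$, every shape is spiked and $y_2(d)=\{1+(1-d)^{1/2}\}/2$, which gives back the bivariate formula of PVB. For $k\geq3$, the conjecture fails at every determinant in $(0,1)$. For instance, $\diag(2,1/2,1/2)$ has depth $1-(2/3)^{1/2}$, while $\diag(1+2^{-1/2},1,1-2^{-1/2})$ has the same determinant and a strictly larger depth.

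The next result gives the order of magnitude of $h$ at every shape. Part~(i) is informative far from the true shape, and Part~(ii) close to it.

\begin{theorem}\label{T2}
Uniformly in $k\geq2$ and $V\in\Sh$,
\[
\text{\rm(i)}\quad h(V)\asymp\frac{(\det V)^{1/2}}{1+\|V-I_k\|_F},\qquad\quad
\text{\rm(ii)}\quad \alpha_k-h(V)\asymp\min\big\{1,\ \lambda_1(V)-1+\|V-I_k\|_F^2\big\}.
\]
Moreover, $h(V)\leq(\det V)^{1/2}$.
\end{theorem}

Part~(i) measures how far the conjecture is from being true. As $\|V-I_k\|_F\leq k$, the depths of two shapes with the same determinant differ by a factor of at most $Ck$. This order is attained: compare a spiked shape such that $\lambda_1(V)\geq(k+1)/2$ with a shape of the same determinant whose $k-1$ largest eigenvalues coincide, for which $\|V-I_k\|_F^2\leq2$.

Part~(ii) is the quantitative version of Fisher consistency. It reveals an asymmetry: in high dimensions, depth reacts linearly when one eigenvalue is inflated, but only quadratically when one is deflated. Since the Tukey median of an elliptical distribution is its center, both theorems also apply to the unspecified-location depth of PVB.

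\section{Robustness}

In this section and the next, $\theta$ is specified, and $P$ is elliptical with location $\theta$ and shape $V_0$, with $P(\{\theta\})=0$. For $\eps\in(0,1)$ and a probability measure $Q$, let $P_{\eps,Q}=(1-\eps)P+\eps Q$. Both our upper and our lower bounds hold for every maximizer of $D_\theta(\cdot,P_{\eps,Q})$. They therefore apply however a deepest shape is selected, and in particular to the barycenter used by PVB.

Let $\eps_k=\alpha_k/(1+\alpha_k)$. For $\eps<\eps_k$, define $q_\eps\in(1/k,1)$ by
\[
\pr(Y_k\geq q_\eps)=\alpha_k-\frac{\eps}{1-\eps},
\]
and put $q_\eps=1$ for $\eps\geq\eps_k$.

\begin{theorem}\label{T3}
(i) Let $\eps<\eps_k$. For any $Q$, deepest shapes of $P_{\eps,Q}$ exist, and each such shape $V$ satisfies $\lambda_1(\bar V)\leq kq_\eps$ and $\det\bar V\geq\{\alpha_k-\eps/(1-\eps)\}^2$.
(ii) For any $\eps\in(0,1)$ and any $q<q_\eps$, there is a normal distribution $Q$ centered at $\theta$ such that every deepest shape $V$ of $P_{\eps,Q}$ satisfies $\lambda_1(\bar V)\geq kq$.
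\end{theorem}

Thus the supremum of $\lambda_1(\bar V)$ over all contaminations is exactly $kq_\eps$. Since $\bar V$ degenerates when $\lambda_1(\bar V)\to k$, the breakdown point is exactly $\eps_k$. It equals $1/3$ for $k=2$, and about $0.297$ and $0.281$ for $k=3$ and $4$. It always exceeds its limit as $k\to\infty$, which is about $0.241$. By comparison, Tyler's M-functional has breakdown point $1/k$ (D\"umbgen \& Tyler, 2005), which is smaller for every $k\geq4$.

The largest eigenvalue is not the main source of bias, as the following result shows.

\begin{theorem}\label{T4}
Let $\eps\leq\eps_0$, where $\eps_0>0$ is an absolute constant. (i) For any $Q$, every deepest shape $V$ of $P_{\eps,Q}$ satisfies $\|\bar V-I_k\|_F\leq C\min(k\eps,\eps^{1/2})$. (ii) For some $Q$, every deepest shape $V$ of $P_{\eps,Q}$ satisfies $\|\bar V-I_k\|\geq c\min(k\eps,\eps^{1/2})$.
\end{theorem}

The maximum bias is therefore of order $\min(k\eps,\eps^{1/2})$ in both norms. It is bounded independently of $k$ even in Frobenius norm. In high dimensions, however, the deepest shape does not attain the operator-norm bias of order $\eps$ that Chen et al.\ (2018) obtained with scatter depth.

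\section{Consistency}

The same estimates give a rate of convergence in the elliptical model, with or without outliers.

\begin{theorem}\label{T5}
Add $n_0\geq0$ arbitrary points to a random sample of size $n$ from $P$; these points may depend on the sample. For $t>0$, put $\delta=n_0/n+\{(k^2+t)/n\}^{1/2}$, and assume that $\delta\leq c$. With probability at least $1-e^{-t}$, every deepest shape $V$ of the resulting empirical measure satisfies
\[
\lambda_1(\bar V)-1\leq C\delta,\qquad \|\bar V-I_k\|_F\leq C\min(k\delta,\delta^{1/2}).
\]
\end{theorem}

For fixed $k$, this is the usual optimal rate $n^{-1/2}+n_0/n$. When $k$ grows with $n$, deepest shapes are consistent in Frobenius norm as soon as $k^2/n\to0$ and $n_0/n\to0$.

\section{Perspectives for future research}

We have not obtained a closed form for $h$ at shapes that are not spiked. In Theorem~\ref{T5}, we do not claim that the sampling term depends optimally on $k$, and the limiting distribution of the deepest shape remains unknown. Finally, $\S\S$\,4--5 assume a specified center. When the Tukey median is plugged in, the bias will also involve the radial distribution.

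\appendix
\section{Appendix}

We write $I=I_k$, $m=k-1$, and $F(a)=F\{\diag(a)\}$ for $a\in\R^k$. The function $F$ is invariant under orthogonal conjugation and positive scaling, it is continuous away from $0$, and $F(0)=1$. Hence the infimum in (\ref{h}) is attained at some $A\neq0$ with $\tr(AV)=0$, and such a matrix is indefinite.

We use the theorem of Yamazato (1978) that every self-decomposable law on $\R$ is unimodal. Gamma laws are self-decomposable, and this property is preserved by real multiples and independent sums. Thus $Z^TAZ$ has a unimodal density for every $A\neq0$.

Suppose that $a\in\R^k$ has entries of both signs, at least three of them nonzero. Let $G_a(x)$ be the density at zero of $\sum_ja_jZ_j^2+x\mathcal E$, where $\mathcal E$ is $\chi_2^2$ and independent of $Z$. Most of our results rest on the following lemma.

\begin{lemma}\label{LG}
(i) The function $F$ is continuously differentiable near $a$, with $\partial_jF(a)=G_a(a_j)>0$ and $\sum_ja_jG_a(a_j)=0$.
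(ii) The function $G_a$ is continuous, vanishes at $\pm\infty$, and is first strictly increasing and then strictly decreasing.
(iii) If $\sum_ja_j=0$ and $a_1=\max_ja_j$, then
\[
G_a(a_1)\leq k^{-1}\textstyle\sum_jG_a(a_j).
\]
The inequality is strict if the $a_j$ take at least three distinct values.
\end{lemma}

\begin{proof}
Write $G=G_a$. (i) The characteristic function $\varphi(t)=\prod_j(1-2ia_jt)^{-1/2}$ is $O(|t|^{-3/2})$, locally uniformly in $a$. So $\sum_ja_jZ_j^2$ has a continuous density $f$ that vanishes at infinity, and $f>0$ because both signs occur. Differentiating the inversion formula $F(a)=1/2+\pi^{-1}\int_0^\infty t^{-1}\mathrm{Im}\,\varphi(t)\,dt$ gives
\[
\partial_jF(a)=\frac1\pi\int_0^\infty\mathrm{Re}\,\frac{\varphi(t)}{1-2ia_jt}\,dt=G(a_j).
\]
The last claim is Euler's identity for the scale-invariant function $F$.

(ii) Let $p(y)=f(-2y)$. Then $G(x)=E\{p(x\mathcal E/2)\}$ is positive, continuous, and vanishes at $\pm\infty$. Let $y_0$ be a mode of $p$. By symmetry, we may assume that $y_0\geq0$, in which case $G$ is nondecreasing on $(-\infty,0]$. For $x>0$, integration by parts gives $G(x)=p(0)+\int_0^\infty e^{-y/x}\,dp(y)$, so that
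\[
x^2e^{y_0/x}G'(x)=\int_0^\infty y\,e^{(y_0-y)/x}\,dp(y).
\]
This is nonincreasing in $x$, since $dp\geq0$ to the left of $y_0$ and $dp\leq0$ to its right. Hence $G$ is first nondecreasing and then nonincreasing. On each open half-line, $G$ is analytic and nonconstant, so the monotonicity is strict.

(iii) By (i) and $\sum_ja_j=0$,
\begin{equation}\label{orth}
\textstyle\sum_ja_j\{G(a_j)-z\}=0\quad\text{for every }z\in\R .
\end{equation}
If we had $G(a_1)\geq G(0)$, then (ii) would give $G<G(0)$ on $(-\infty,0)$ and $G\geq G(0)$ on $[0,a_1]$. This contradicts (\ref{orth}) with $z=G(0)$. Thus $G(a_1)<G(0)$, and there is $\tau<0$ with $G(\tau)=G(a_1)$. We have $G<G(a_1)$ on $(-\infty,\tau)$ and $G>G(a_1)$ on $(\tau,a_1)$. Using (\ref{orth}) again,
\[
0\leq\sum_j(a_j-\tau)\{G(a_j)-G(a_1)\}=|\tau|\sum_j\{G(a_j)-G(a_1)\},
\]
with equality only if every $a_j$ belongs to $\{\tau,a_1\}$.
\end{proof}

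A symmetric matrix $A$ having a unit eigenvector $u$ with eigenvalue one can be written as
\begin{equation}\label{dec}
A=uu^T-(\beta/m)(I-uu^T)-B,\qquad \beta=1-\tr(A),\quad Bu=0,\quad\tr(B)=0 .
\end{equation}

\begin{lemma}\label{Lloc}
There is $\kappa=\kappa_k\asymp1$ such that, for $A$ as in (\ref{dec}) and $\rho^2=(\beta-1)^2+\|B\|_F^2$,
\[
c\rho^2-C\rho^4\leq F(A)-\alpha_k+\kappa(\beta-1)\leq C\rho^2 .
\]
Moreover, $\alpha_k>\pr(Z_1^2\geq1)>0.3$.
\end{lemma}

\begin{proof}
Let $b_2,\ldots,b_k$ be the eigenvalues of $B$ on $u^\perp$. Put $R=m^{-1}\sum_{j\geq2}Z_j^2$ and $T=R^{-1}\sum_{j\geq2}b_jZ_j^2$. The variables $Z_1$, $R$ and $T$ are independent, so
\[
F(A)=E\{\Psi(\beta+T)\},\qquad\Psi(x)=\pr(Z_1^2\geq xR),\qquad\Psi(1)=\alpha_k .
\]
The variable $RT$ has mean zero, variance $2\|B\|_F^2$, and fourth moment at most $60\|B\|_F^4$. Since $1\leq E(R^2)\leq3$ and $E(R^4)\geq1$, we get $E(T)=0$, $E(T^2)\asymp\|B\|_F^2$ and $E(T^4)\leq60\|B\|_F^4$.

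For $x>0$, we have $-\Psi'(x)=c_mx^{-1/2}(1+x/m)^{-(m+1)/2}$ with $c_m\asymp1$. Hence $-\Psi'\asymp1$ and $\Psi''\asymp1$ on $[1/2,3/2]$. Put $\kappa=-\Psi'(1)$. Using Taylor's formula for $|x|\leq1/2$, and $0\leq\Psi\leq1$ otherwise, we obtain
\[
cx^2-Cx^4\leq\Psi(1+x)-\alpha_k+\kappa x\leq Cx^2\qquad(x\in\R).
\]
Now take expectations at $x=\beta-1+T$. The last claim is Jensen's inequality, as $x\mapsto\pr(Z_1^2\geq x)$ is strictly convex on $(0,\infty)$ and $E(R)=1$.
\end{proof}

\begin{lemma}\label{Lstab}
If $\tr(A)=0$ and $\lambda_1(A)=1$, then $F(A)\geq\alpha_k+c\min(1,\|B\|_F^2)$, with $B$ as in (\ref{dec}). Consequently, $F(A)\geq\alpha_k$ whenever $\tr(A)\geq0$, and $h(I)=\alpha_k$.
\end{lemma}

\begin{proof}
Let $a$ list the eigenvalues of $A$ in decreasing order and let $a^*=(1,-1/m,\ldots,-1/m)$. Then $F(a^*)=\alpha_k$ and $\|a-a^*\|=\|B\|_F$. We may assume that $a\neq a^*$, which forces $k\geq3$.

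The vector $a(t)=a^*+t(a-a^*)$, $t\in(0,1]$, has zero sum and largest entry $a_1(t)=1$. Except for finitely many $t$, none of its entries vanishes. Writing $G_j=\partial_jF\{a(t)\}$, Lemma~\ref{LG} then gives
\[
t\,\frac{d}{dt}F\{a(t)\}=\sum_j\{a_j(t)-a^*_j\}G_j=-\sum_ja_j^*G_j=\frac km\Big(\frac1k\sum_jG_j-G_1\Big)\geq0 .
\]
Hence $F(a)\geq F\{a(t)\}$. Take $t=\min(1,\rho_0/\|B\|_F)$, with $\rho_0$ a small absolute constant, and apply Lemma~\ref{Lloc} to $a(t)$. The final claims follow from $F(A)\geq F\{A-\tr(A)I/k\}$ for $\tr(A)\geq0$, and from $F(a^*)=\alpha_k$.
\end{proof}

For $W\in\Sh\setminus\{I\}$, let $J(W)=F(I-W^{-1})$. Since $\tr\{(I-W^{-1})W\}=0$, we have $h(W)\leq J(W)$. The proof of Theorem~\ref{T1} needs two more lemmas.

\begin{lemma}\label{Lsad}
For any $V\in\Sh\setminus\{I\}$, there is $W\in\Sh\setminus\{I\}$ such that $h(V)=J(W)$ and $\tr(W^{-1}V)=k$. In particular, $\det W\geq\det V$, with equality only if $W=V$.
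\end{lemma}

\begin{proof}
Let $u$ be a leading unit eigenvector of $V$ and let $y=\lambda_1(V)/k>1/k$. The matrix $uu^T-yI$ is admissible in (\ref{h}), so
\begin{equation}\label{up}
h(V)\leq F(uu^T-yI)=\pr(Y_k\geq y)<\alpha_k .
\end{equation}
Let $A$ attain $h(V)$, with $\tr(AV)=0$. Then $\lambda_1(A)>0$, and $\tr(A)<0$ by Lemma~\ref{Lstab}. The function $s\mapsto\tr\{A(I-sA)^{-1}\}$ is negative at $0$ and tends to $+\infty$ as $s\uparrow1/\lambda_1(A)$. Let $s$ be a zero in between, and put $W=(I-sA)^{-1}$. Then $\tr(W)=k+s\,\tr(AW)=k$ and $I-W^{-1}=sA$. This gives $h(V)=J(W)$ and $\tr(W^{-1}V)=k$. The last claim is the arithmetic-geometric mean inequality for the eigenvalues of $W^{-1}V$.
\end{proof}

\begin{lemma}\label{Lflow}
For $W\in\Sh\setminus\{I\}$, we have $J(W)\geq g_k(\det W)$, with equality if and only if $W$ is spiked.
\end{lemma}

\begin{proof}
If $W$ is spiked with leading unit eigenvector $u$, then $I-W^{-1}$ is a positive multiple of $uu^T-\lambda_1(W)I/k$, and equality holds. Now fix $d\in(0,1)$ and view $J$ as a continuous function of the eigenvalues, on the compact manifold
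\[
\mathcal W=\{w\in(0,\infty)^k:\textstyle\sum_jw_j=k,\ \prod_jw_j=d\}.
\]
It suffices to show that a point with $w_1\geq\cdots\geq w_k$ and $w_2>w_k$ does not minimize $J$ over $\mathcal W$.

Put $\eta_j=w_j-1$ and $a_j=1-1/w_j$, so that $J=F(a)$. Tilting the law of $a_j\chi^2_\nu$ by $e^{x/2}$ yields the law of $\eta_j\chi^2_\nu$, with normalizing constant $w_j^{\nu/2}$. Apply this to each term of $\sum_\ell a_\ell Z_\ell^2+a_j\mathcal E$ and compare densities at zero. When at least three of the $\eta_\ell$ are nonzero, this gives
\begin{equation}\label{tilt}
\partial_jF(a)=G_a(a_j)=d^{1/2}\,w_j\,G_\eta(\eta_j).
\end{equation}

Starting from the given point, run the flow
\[
\dot w_j=w_jv_j,\qquad v_j=\mathbb I(j=1)-\frac1k-\frac{\eta_1\eta_j}{\|\eta\|^2}.
\]
On $\mathcal W$, we have $\sum_jv_j=\sum_j\eta_jv_j=0$, so the flow stays in $\mathcal W$. If initially $w_j=w_1$ with $j\geq2$, then $\dot w_1-\dot w_j=w_1>0$. If initially $\eta_j=0$, then $j\geq2$ and $\dot\eta_j=-1/k$. Therefore, at all small positive times, $\eta_1$ is the strictly largest entry of $\eta$, we have $\eta_2>\eta_k$, and no entry vanishes. At those times, $\dot a_j=v_j/w_j$, and (\ref{tilt}) and Lemma~\ref{LG} give
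\[
\dot J=d^{1/2}\sum_jv_jG_\eta(\eta_j)=d^{1/2}\Big\{G_\eta(\eta_1)-\frac1k\sum_jG_\eta(\eta_j)\Big\}<0 .
\]
So the starting point is not a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The case $V=I$ is in Lemma~\ref{Lstab}, so assume that $V\neq I$. The upper bound is (\ref{up}). With $W$ as in Lemma~\ref{Lsad}, Lemma~\ref{Lflow} gives
\[
h(V)=J(W)\geq g_k(\det W)\geq g_k(\det V).
\]
Equality throughout forces $W$ to be spiked and $W=V$. Conversely, the two bounds of the theorem coincide when $V$ is spiked.

Finally, suppose that $k\geq3$ and that the upper bound is attained at $V=\diag(\lambda)$, with $\lambda_1\geq\cdots\geq\lambda_k$. Then $a=(1-y,-y,\ldots,-y)$, with $y=\lambda_1/k$, minimizes $F$ over the hyperplane $\lambda^\perp$. Thus $\lambda$ is proportional to the nonzero vector $\nabla F(a)$, whose last $k-1$ entries are equal. Hence $V$ is spiked.
\end{proof}

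For Theorem~\ref{T2}, we use the elementary inequality
\begin{equation}\label{elem}
\textstyle\sum_j\min(x_j^2,|x_j|)\geq\|x\|-1\qquad(x\in\R^k).
\end{equation}
It is trivial for $\|x\|\leq1$, and otherwise each term is at least $x_j^2/\|x\|$.

\begin{lemma}\label{LJ}
For $W\in\Sh\setminus\{I\}$, we have $J(W)=K(\det W)^{1/2}$, where $K\leq1$ and $K\asymp1/(1+\|W-I\|_F)$.
\end{lemma}

\begin{proof}
Let $\eta_j>-1$ be the eigenvalues of $W-I$, which sum to zero. Put $\sigma=\|\eta\|$ and $S=\sum_j\eta_jZ_j^2/2$. The change of variables $x=W^{1/2}z$ in the Gaussian integral defining $J(W)$ gives $K=E\{e^{-S}\,\mathbb I(S\geq0)\}\leq1$.

We start with the lower bound. Let $L=3(1+\sigma)$. By Lemmas~\ref{Lloc} and~\ref{Lstab}, both $\pr(S\geq0)$ and $\pr(S\leq0)$ exceed $0.3$. By Chebyshev's inequality, $\pr(|S|>L)\leq0.1$. If $\pr(0\leq S\leq1)\geq0.1$, then $K\geq0.1/e$. Otherwise, both $[-L,0]$ and $[1,L]$ have probability at least $0.1$, so the density of $S$ reaches $0.1/L$ on each of them. By unimodality, it is at least $0.1/L$ on $[0,1]$, and $K\geq0.1/(eL)$.

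For the upper bound, we may assume that $\sigma\geq1$. The function $\phi(\zeta)=\prod_j(1-\eta_j\zeta)^{-1/2}$ is analytic in the upper half-plane and near $0$. It is $O(1/\mathrm{Im}\,\zeta)$, because at least two of the $\eta_j$ are nonzero. Fourier inversion and Cauchy's theorem give
\[
K=\frac1\pi\,\mathrm{Im}\int_0^{i\infty}\frac{\phi(\zeta)}{1+\zeta}\,d\zeta\leq\int_0^\infty\frac{|\phi(r_t+it)|}{\max(1,t)}\,dt,\qquad r_t=\min(t,1)/3 .
\]
For $x\geq-1/3$, we have $e^{2x}(1-2x+3x^2)\geq1$, since the derivative of the left-hand side is $2x(1+3x)e^{2x}$. Apply this at $x=\eta_jr_t$, and use $\sum_j\eta_j=0$ and $t^2-2r_t^2\geq7t^2/9$:
\[
|\phi(r_t+it)|^{-4}=\prod_je^{2\eta_jr_t}\{(1-\eta_jr_t)^2+\eta_j^2t^2\}\geq\Pi(t):=\prod_j\Big(1+\frac79\,e^{2\eta_jr_t}\eta_j^2t^2\Big).
\]
For $y\geq-1$, we have $\log(1+7e^{2y/3}y^2/9)\geq c\min(y^2,|y|)$. Hence (\ref{elem}) yields $\Pi(t)\geq e^{c(\sigma t-1)}$ for $t\leq1$. For $t\geq1$, both $\Pi(t)\geq\Pi(1)$ and $\Pi(t)\geq ct^2$ hold, so $\Pi(t)^{-1/4}\leq Ce^{-c\sigma}t^{-1/4}$. Integrating these bounds gives $K\leq C/\sigma$.
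\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $V\neq I$. Put $H=V-I$ and $\sigma=\|H\|_F$, and let $\eta_1\geq\cdots\geq\eta_k$ be the eigenvalues of $H$.

(i) The upper bound, and the last claim of the theorem, follow from $h(V)\leq J(V)$ and Lemma~\ref{LJ}. For the lower bound, take $W$ as in Lemma~\ref{Lsad}. Put $\Omega=V^{1/2}W^{-1}V^{1/2}$, $\omega=1+\|W-I\|_F$ and $\nu=1+\sigma$. Since $V$, $W$ and $\Omega$ all have trace $k$,
\[
\tr\{W^{-1}(W-V)^2\}=\tr(\Omega V)-k=\tr\{(\Omega-I)H\}\leq\nu\|\Omega-I\|_F .
\]
As $\lambda_1(W)\leq\omega$, it follows that $(\omega-\nu)^2\leq\|W-V\|_F^2\leq\omega\nu\|\Omega-I\|_F$, hence that $\omega/\nu\leq2+\|\Omega-I\|_F$. On the other hand, (\ref{elem}) gives
\[
\Delta:=\log\frac{\det W}{\det V}=\sum_j\{\lambda_j(\Omega)-1-\log\lambda_j(\Omega)\}\geq c(\|\Omega-I\|_F-1),
\]
and $\Delta\geq0$. By Lemma~\ref{LJ},
\[
h(V)=J(W)\geq c\,\frac{(\det W)^{1/2}}{\omega}\geq c\,\frac{(\det V)^{1/2}}{\nu}\,\frac{e^{\Delta/2}}{3+C\Delta}\geq c\,\frac{(\det V)^{1/2}}{\nu}.
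\]

(ii) Assume first that $\sigma\leq\sigma_0$, a small absolute constant. We bound $h(V)$ from above and then from below.

For the upper bound, take $V$ diagonal. Let $\eta'_j=\eta_j+\eta_1/m$ for $j\geq2$. These numbers sum to zero, and $\sigma^2=k\eta_1^2/m+\|\eta'\|^2$. For $\gamma\in(0,1)$, consider the matrix (\ref{dec}) with $u$ the first basis vector and $B=-\gamma\,\diag(0,\eta')$. The condition $\tr(AV)=0$ reads
\[
\beta-1=(1+\beta/m)\eta_1+\gamma\|\eta'\|^2,
\]
and its solution satisfies $\eta_1+\gamma\|\eta'\|^2\leq\beta-1\leq C\sigma$. For $\sigma_0$ small, Lemma~\ref{Lloc} gives
\[
h(V)-\alpha_k\leq-(\kappa/2)(\eta_1+\gamma\|\eta'\|^2)+C\gamma^2\|\eta'\|^2 .
\]
With $\gamma$ a small absolute constant, this is at most $-c(\eta_1+\sigma^2)$.

For the lower bound, let $A$ attain $h(V)$, with $\tr(AV)=0$ and $\lambda_1(A)=1$, and decompose it as in (\ref{dec}). We first show that $\rho$ is small. The matrix $M=V^{1/2}AV^{1/2}$ has trace zero. The Kullback--Leibler divergence of $N(0,V)$ from $N(0,I)$ is $-(\log\det V)/2\leq\sigma^2/2$. Pinsker's inequality thus gives $F(M)\leq F(A)+\sigma\leq\alpha_k+\sigma$. By Lemma~\ref{Lstab}, $M/\lambda_1(M)$ is within Frobenius distance $C\sigma^{1/2}$ of a matrix with eigenvalues $a^*$. The same is true of $A$, because $|\lambda_1(M)-1|\leq\sigma$ and $\|A-M\|_F\leq C\sigma\|M\|_F$. In particular, $\|A\|_F\leq2$. By the Hoffman--Wielandt inequality, the ordered eigenvalues of $A$ are within Euclidean distance $C\sigma^{1/2}$ of $a^*$, so $\|B\|_F\leq C\sigma^{1/2}$. Also, $\beta-1=-\tr(A)=\tr(AH)$ is at most $2\sigma$ in absolute value.

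For $\sigma_0$ small, Lemma~\ref{Lloc} therefore yields $h(V)\geq\alpha_k-\kappa(\beta-1)+c\|B\|_F^2$. Now
\[
\beta-1=\tr(AH)=(1+\beta/m)\,u^THu-\tr(BH)\leq3\eta_1+\sigma\|B\|_F .
\]
Minimizing over $\|B\|_F$ gives $h(V)\geq\alpha_k-C(\eta_1+\sigma^2)$.

If $\sigma>\sigma_0$, then quasi-concavity and $h(V)\leq h(I)$ give $h(V)\leq h(I+\sigma_0H/\sigma)\leq\alpha_k-c\sigma_0^2$. Both sides of (ii) are then of order one.
\end{proof}

Since $\|V-I\|_F\leq\sum_j|\eta_j|\leq2k\eta_1$, Theorem~\ref{T2}(ii) implies that, for $\delta\leq c$,
\begin{equation}\label{inv}
h(V)\geq\alpha_k-\delta\quad\Longrightarrow\quad\lambda_1(V)-1\leq C\delta\ \text{ and }\ \|V-I\|_F\leq C\min(k\delta,\delta^{1/2}).
\end{equation}

From now on, affine invariance allows us to take $\theta=0$ and $V_0=I$, so that $\bar V=V$ and $P(C_A)=F(A)$. Both lower bounds of $\S$\,4 come from the following lemma.

\begin{lemma}\label{Ldrag}
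Let $V_*\in\Sh\setminus\{I\}$. Let $\Gamma$ be a compact group of orthogonal matrices whose invariant symmetric matrices are exactly the linear combinations of $I$ and $V_*$. Let $Q$ be absolutely continuous and $\Gamma$-invariant. Assume that
\begin{equation}\label{hyp}
P_{\eps,Q}(C_A)>D_0(V_*,P_{\eps,Q})\quad\text{whenever }A\neq0,\ \tr(AV_*)=0,\ \tr(A)\leq0 .
\end{equation}
Then deepest shapes of $P_{\eps,Q}$ exist, and each of them satisfies $\lambda_1(V)\geq\lambda_1(V_*)$ and $\|V-I\|\geq\|V_*-I\|$.
\end{lemma}

\begin{proof}
Deepest shapes exist because $P_{\eps,Q}$ charges no hyperplane through $0$. The map $A\mapsto P_{\eps,Q}(C_A)$ is continuous away from $0$, so the depth of $V_*$ is attained at some $A\neq0$ with $\tr(AV_*)=0$. By (\ref{hyp}), $\tr(A)>0$.

Consider a shape $V_s=I+s(V_*-I)$ with $s<1$. Then $\tr(AV_s)=(1-s)\tr(A)>0$, so $A-tI$ is admissible for $V_s$ in (\ref{rep}) when $t>0$ is small. As $A$ is indefinite, $F(A-tI)<F(A)$. Hence $V_s$ is strictly less deep than $V_*$.

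If $V$ is deepest, then so is the average of $OVO^T$ over $O\in\Gamma$, by invariance and quasi-concavity. This average is of the form $V_s$, necessarily with $s\geq1$. The claims follow because $\lambda_1(V)$ and $\|V-I\|$ are convex and orthogonally invariant functions of $V$.
\end{proof}

Below, $e_1$ is the first basis vector and $u=k^{-1/2}(1,\ldots,1)^T$.

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) By (\ref{rep}), $D_0(I,P_{\eps,Q})\geq(1-\eps)\alpha_k$ and $D_0(V,P_{\eps,Q})\leq(1-\eps)h(V)+\eps$. Thus any shape that is at least as deep as $I$ satisfies
\begin{equation}\label{def}
h(V)\geq\alpha_k-\eps/(1-\eps)>0 .
\end{equation}
The two bounds now follow from Theorem~\ref{T1} and from $h(V)\leq(\det V)^{1/2}$. The determinant bound confines such shapes to a compact subset of $\Sh$, so upper semicontinuity provides a maximizer.

(ii) We may assume that $q>1/k$. Let $V_*=\diag(kq,\mu,\ldots,\mu)$, with $\mu=k(1-q)/m$. By Theorem~\ref{T1}, $h(V_*)=\pr(Y_k\geq q)$, so that
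\begin{equation}\label{gap}
(1-\eps)h(V_*)+\eps>(1-\eps)\alpha_k .
\end{equation}
Let $Q_v$ be centered normal with covariance matrix $\diag(v^2,1,\ldots,1)$, and write $P_v=P_{\eps,Q_v}$. By Lemma~\ref{Ldrag}, applied to the group of orthogonal matrices mapping $e_1$ to $\pm e_1$, it suffices to check (\ref{hyp}) for large $v$.

For $t>0$, the matrix $N_t=uu^T-I/k+t(qI-e_1e_1^T)$ satisfies $\tr(N_tV_*)=0$ and $(N_t)_{11}<0$. Hence $Q_v(C_{N_t})\to0$ as $v\to\infty$. Since $F(N_t)\to\alpha_k$ as $t\to0$,
\begin{equation}\label{top}
\limsup_{v\to\infty}D_0(V_*,P_v)\leq(1-\eps)\alpha_k .
\end{equation}

Suppose that (\ref{hyp}) fails along a sequence $v\to\infty$, for matrices $A_v$ of unit Frobenius norm. We may assume that $A_v\to A$. From $0=\tr(A_vV_*)=\mu\,\tr(A_v)+(kq-\mu)(A_v)_{11}$, we get $(A_v)_{11}\geq0$. Moreover, $F(A)\geq h(V_*)$, and $\tr(A)=0$ if $A_{11}=0$. There are three cases.

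(a) If $A_{11}>0$, then $Q_v(C_{A_v})\to1$, and we use (\ref{gap}).

(b) If $A_{11}=0$ and $Ae_1\neq0$, then $F(A)\geq\alpha_k$. Under $Q_v$, the quadratic form of $A_v$, divided by $v$, is at least $2Z_1\sum_{j\geq2}A_{1j}Z_j+o(1)$. So $\liminf Q_v(C_{A_v})\geq1/2$.

(c) If $Ae_1=0$, then $A$ is singular and has trace zero. Its eigenvalues are not proportional to $a^*$, so $F(A)>\alpha_k$ by Lemma~\ref{Lstab}.

In each case, $\liminf P_v(C_{A_v})>(1-\eps)\alpha_k$, which contradicts (\ref{top}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Part~(i) follows from (\ref{def}) and (\ref{inv}). For Part~(ii), let $r\in\{0,1\}$ have the parity of $k$. Let $\xi$ be uniform over $\{x\in\{-1,1\}^k:\sum_jx_j=r\}$ and independent of $Z$.

We use hypercontractivity on this set: for every polynomial $p$ of degree at most two, $E\{p(\xi)^4\}\leq C[E\{p(\xi)^2\}]^2$, with $C$ absolute. This is a consequence of the logarithmic Sobolev inequality of Lee \& Yau (1998); see Filmus \& Mossel (2019, Lemma~5.2 in the arXiv version). The same inequality is classical for $Z$. Expanding in Hermite polynomials of $Z$ and applying Minkowski's inequality extends it to polynomials of degree at most two in $(\xi,Z)$. If such a polynomial $T$ is centered, then H\"older's inequality gives
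\[
c\{E(T^2)\}^{1/2}\leq E|T|=2E\{\max(T,0)\}\leq2\{E(T^2)\,\pr(T\geq0)\}^{1/2}.
\]
Therefore, there is an absolute constant $c_0>0$ such that $\pr(T\geq0)\geq c_0$ whenever $E(T)\geq0$.

Let $H_0=(I-kuu^T)/m$, whose eigenvalues are $-1$ and $1/m$. Put $V_*=I+sH_0$, with $s=c\min(k\eps,\eps^{1/2})\leq1/2$. Then $\|V_*-I\|=s$. For $c$ small enough, Theorem~\ref{T2}(ii) gives
\[
\alpha_k-h(V_*)\leq C(s/m+2s^2)\leq c_0\eps/2 .
\]
For $\zeta\in(0,1/2)$, let $Q_\zeta$ be the law of $X=\xi+\zeta Z$. By Lemma~\ref{Ldrag}, applied to the group of permutation matrices, it suffices to check (\ref{hyp}) for small $\zeta$.

Exchangeability and $(u^T\xi)^2=r/k\leq1/3$ give $E(XX^T)=(1+\zeta^2)I+(1-r/k)H_0$. If $\tr(AV_*)=0$ and $\tr(A)\leq0$, then $\tr(AH_0)=-\tr(A)/s\geq0$, and
\[
E(X^TAX)=\{1-r/k-s(1+\zeta^2)\}\,\tr(AH_0)\geq0 .
\]
Hence $Q_\zeta(C_A)\geq c_0$, and
\[
P_{\eps,Q_\zeta}(C_A)\geq(1-\eps)h(V_*)+c_0\eps\geq(1-\eps)\alpha_k+c_0\eps/2 .
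\]

On the other hand, for $t>0$, let $N_t=e_1e_1^T-I/k+t\{uu^T-(1-s)I/k\}$. Then $\tr(N_tV_*)=0$ and $\xi^TN_t\xi=t(r/k-1+s)<0$. Thus $Q_\zeta(C_{N_t})\to0$ as $\zeta\to0$. Letting then $t\to0$ gives $\limsup_{\zeta\to0}D_0(V_*,P_{\eps,Q_\zeta})\leq(1-\eps)\alpha_k$, which proves (\ref{hyp}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $P_n$ be the empirical measure of the clean sample and put $\Delta_n=\sup_A|P_n(C_A)-P(C_A)|$. The sets $C_A$ form a Vapnik--Chervonenkis class of dimension at most $k(k+1)/2$, the dimension of the space of quadratic forms. Hence $E(\Delta_n)\leq Ckn^{-1/2}$ (Vershynin, 2018, Theorem~8.3.23). By the bounded differences inequality, $\Delta_n\leq C\{(k^2+t)/n\}^{1/2}$ with probability at least $1-e^{-t}$.

Let $\tilde P$ be the empirical measure of all $n+n_0$ points. If $V$ is deepest for $\tilde P$, then (\ref{rep}) gives
\[
n(\alpha_k-\Delta_n)\leq(n+n_0)D_0(I,\tilde P)\leq(n+n_0)D_0(V,\tilde P)\leq n\{h(V)+\Delta_n\}+n_0 .
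\]
So $h(V)\geq\alpha_k-n_0/n-2\Delta_n$, and (\ref{inv}) completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Adrover, J. G. \& Ruiz, M. (2025). Bias robustness of depth estimators in multivariate settings. arXiv:2505.07383.
\item Bock, M. E., Diaconis, P., Huffer, F. W. \& Perlman, M. D. (1987). Inequalities for linear combinations of gamma random variables. \emph{Canad. J. Statist.} 15, 387--395.
\item Brazitikos, S. \& Chasapis, G. (2024). Sharp estimates for the Cram\'er transform of log-concave measures and geometric applications. arXiv:2405.07253.
\item Chen, M., Gao, C. \& Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46, 1932--1960.
\item Chen, Z. \& Tyler, D. E. (2002). The influence function and maximum bias of Tukey's median. \emph{Ann. Statist.} 30, 1737--1759.
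\item Donoho, D. L. \& Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. \emph{Ann. Statist.} 20, 1803--1827.
\item D\"umbgen, L. \& Tyler, D. E. (2005). On the breakdown properties of some multivariate M-functionals. \emph{Scand. J. Statist.} 32, 247--264.
\item Filmus, Y. \& Mossel, E. (2019). Harmonicity and invariance on slices of the Boolean cube. \emph{Probab. Theory Related Fields} 175, 721--782. arXiv:1507.02713.
\item Lee, T.-Y. \& Yau, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1855--1873.
\item Pafis, M. (2026). Cram\'er transform, half-space depth and threshold phenomena for convex bodies. arXiv:2608.29972.
\item Paindaveine, D. \& Van Bever, G. (2017). On the maximal halfspace depth of permutation-invariant distributions on the simplex. \emph{Statist. Probab. Lett.} 129, 335--339. arXiv:1705.04974.
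\item Paindaveine, D. \& Van Bever, G. (2019). Tyler shape depth. \emph{Biometrika} 106, 913--927. arXiv:1706.00666.
\item Sz\'ekely, G. J. \& Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126, 184--202.
\item Tukey, J. W. (1975). Mathematics and the picturing of data. In \emph{Proc. Int. Congress of Mathematicians}, vol.~2, 523--531.
\item Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.} 15, 234--251.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.} 6, 523--531.
\end{list}

\end{document}
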